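# Exact strong-disorder laws for a granular Bose condensate in a white-noise potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-dimensional dilute Bose gas in a Gaussian white-noise potential is considered at zero temperature in the Gross–Pitaevskii limit. Its strong-disorder behavior is found rigorously, without decoupling the averages over disorder. The condensate forms a Poisson gas of soliton-shaped grains with independent, exponentially distributed atom numbers. The condensate fraction and the logarithm of the superfluid fraction are obtained with their exact leading constants. Both fractions stay positive at every disorder strength as the ultraviolet cutoff is removed. Hence the first-order transition given by the stochastic mean-field approximation does not occur in this limit.

## 1. Introduction

A random potential gathers the atoms of a cold Bose gas in its deepest wells, while repulsion spreads them out. For weak disorder, the outcome is described by the perturbation theory of Huang and Meng [1]. Strong disorder has been approached in three ways.

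The first way is to decouple the equations for averaged quantities. Yukalov, Yukalova, and Bagnato [2], building on Ref. [3], treated white noise in the stochastic mean-field approximation. They argued that the condensate becomes granular and then turns into a normal glass by a first-order transition. They also noted that the granular state requires a separate, spatially nonuniform theory. Other decouplings give a critical disorder strength as well [4]. None of these schemes is controlled at strong disorder.

The second way starts from the deep levels created by optimal fluctuations of the potential [5,6]. The work closest to ours is that of Falco, Nattermann, and Pokrovsky [7], to whom the picture of small, remote fragments in white noise is due. They estimated, with logarithmic precision, the size and spacing of the fragments and the tunneling amplitude between them.

The third way is rigorous analysis. It has covered condensation and superfluidity in one dimension [8], and condensation into a localized state in higher dimensions [9]. For three-dimensional white noise, the renormalization of the linear problem [10] and the logarithmic asymptotics of its deep levels [11] are known. To our knowledge, the condensate and superfluid fractions at strong disorder have not been determined in this model.

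Here we determine them, in the limit of a small gas parameter. Sections 2 and 3 give the model and the result, and Secs. 4 to 8 give the proof. The idea that percolation fixes the exponent of a network of weak links comes from the theory of hopping conduction [12], where it has been made rigorous for resistor networks [13]. In our case the network has to be derived from the nonlinear field equation.

We set $\hbar=1$ and consider static potentials only. The sign $\simeq$ means that the ratio of the two sides tends to one. The letters $c,C$ denote positive constants that may change from line to line.

## 2. Dilute Bose System in White-Noise Potential

Let the atoms have mass $m$, density $\rho$, and scattering length $a_s>0$, and let the potential have the correlation function $R_0\delta(\mathbf r)$. The gas and disorder parameters of Ref. [2] are
$$\gamma=\rho^{1/3}a_s,\qquad \zeta=\frac{7m^2R_0}{4\pi\rho^{1/3}}. \tag{1}$$
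We measure lengths in units of $\ell=1/(4m^2R_0)$ and energies in units of $1/(2m\ell^2)$. The ratio of interaction to disorder is then
$$g=8\pi a_s\rho\,\ell^2=\frac{49\gamma}{32\pi\zeta^2}, \tag{2}$$
so that strong disorder means small $g$.

The Gross–Pitaevskii limit is $\gamma\to0$ at fixed $g$. It is taken first, in a finite box with a smooth potential, where the Gross–Pitaevskii description of the ground state becomes exact [14]. The model studied below is the resulting equation in infinite volume,
$$K\psi+\psi^3=0,\qquad K=-\nabla^2+V-\mu,\qquad \mathbb E\psi^2=g, \tag{3}$$
where $\mathbb E$ averages over disorder and $V=\xi*\varrho_\delta+C_\delta$. Here $\xi$ is unit white noise and $\varrho_\delta(x)=\delta^{-3}\varrho(x/\delta)$. The function $\varrho\ge0$ is smooth, radial, supported in the unit ball, and has integral one.

The constant $C_\delta$ only fixes the origin of $\mu$. We take it from the main theorem of Hairer and Labbé [10], which states that, for suitable $C_\delta$, the solutions of
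$$\partial_tW_\delta=(\nabla^2-V)W_\delta,\qquad W_\delta(0,x)=1, \tag{4}$$
converge in probability as $\delta\to0$, locally uniformly on $(0,\infty)\times\mathbb R^3$. The limit $W$ solves the renormalized problem with the same initial value, and so is not identically zero.

Denote by $\lambda(S)$ the lowest Dirichlet eigenvalue of $K$ in $S$. For a positive solution $\psi$ and a compactly supported Lipschitz function $\theta$, integration by parts gives
$$\langle\theta\psi,K\theta\psi\rangle+\int\theta^2\psi^4=\int\psi^2|\nabla\theta|^2. \tag{5}$$
Taking for $\theta$ the square of a cutoff function and using the Schwarz inequality, we get
$$\int_{B(x,1)}\psi^4\le C\,[1+\lambda_-(B(x,2))]^2, \tag{6}$$
where $\lambda_-$ is the negative part of $\lambda$.

In a cube $\Lambda$, the energy $\mathcal E(w)=\langle w,Kw\rangle+\frac12\int w^4$ has a unique nonnegative Dirichlet minimizer. It is nonzero exactly when $\lambda(\Lambda)<0$, and it lies below every positive supersolution [15]. These minimizers therefore increase with $\Lambda$ and $\mu$. By Eq. (6), they converge to a statistically uniform solution $\psi$ on $\mathbb R^3$. It is positive, because some cube almost surely has $\lambda<0$. At fixed $\delta$, its local norms have all moments and grow at most polynomially in space.

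Any other statistically uniform positive solution obeys $\tilde\psi\ge\psi$. The quantity $\psi\tilde\psi(\tilde\psi^2-\psi^2)=\nabla\cdot(\psi\nabla\tilde\psi-\tilde\psi\nabla\psi)$ has zero mean, so $\tilde\psi=\psi$. Applied to monotone limits in $\mu$, this shows that $g(\mu)$ is continuous and strictly increasing. Equation (5) with wide cutoffs also gives $g\ge\mu-C_\delta$ and $g^2\le\mathbb E(\mu-V)_+^2$. Hence each $g>0$ corresponds to exactly one $\mu$.

The *condensate fraction* is the fraction of atoms with zero momentum. The *superfluid fraction* is the response to a phase twist. Thus
$$n_0=\frac{(\mathbb E\psi)^2}{g},\qquad n_s=\frac1g\lim_{\Lambda\uparrow\mathbb R^3}\frac1{|\Lambda|}\,\mathbb E\inf_\phi\int_\Lambda\psi^2|\nabla\phi|^2, \tag{7}$$
where $\phi$ is Lipschitz and equals $x_1$ on $\partial\Lambda$. The limit exists by subadditivity. The *glassy fraction* of Ref. [2] is $n_G=1-n_0$.

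Since $\psi$ increases with $g$, so do $gn_0$ and $gn_s$. Moreover, $(\psi'-\psi)^2\le\psi'^2-\psi^2$ for $\psi'\ge\psi$, so that, for every $\delta$,
$$\left|\sqrt{g'n_0(g')}-\sqrt{g\,n_0(g)}\right|\le|g'-g|^{1/2}. \tag{8}$$

## 3. Exact Laws for Strong Disorder

In the same limit, Eqs. (90), (93), and (105) of Ref. [2] become
$$n_G=\frac{\nu}{\nu+7(1-\nu)^{3/7}},\qquad n_s=1-\frac43n_G,\qquad \nu^2\equiv\frac{\zeta^2}{4\pi\gamma}=\frac{49}{128\pi^2g}. \tag{9}$$
They admit no condensed state for $\nu>1$.

The exact behavior involves two classical objects. One is the unique positive radial decaying solution [16] of
$$-\nabla^2Q+Q=Q^3,\qquad M\equiv\int Q^2,\qquad J\equiv\int Q. \tag{10}$$
It satisfies $\int Q^3=J$, $\int|\nabla Q|^2=3M$, and $\int Q^4=4M$. The other is the percolation threshold $r_c$ of the graph that joins the points of a unit-intensity Poisson process in $\mathbb R^3$ when their distance is at most $r$.

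**Theorem.** *Let $g\to0$ and $\delta\ln(1/g)\to0$, with no lower restriction on $\delta$. Then*
$$\mu\simeq-\frac{\ln^2(1/g)}{4M^2}, \tag{11}$$
$$n_0\simeq\frac{2\pi J^2g}{\ln(1/g)}, \tag{12}$$
$$\ln n_s\simeq-r_c\left[\frac{\ln(1/g)}{8Mg}\right]^{1/3}. \tag{13}$$
*The concentration of grains is $n_w=M^{-2}g\ln^2(1/g)$, in the sense that*
$$g^{-1}\psi^2(n_w^{-1/3}y)\,dy\;\longrightarrow\;\sum_i e_i\,\delta_{y_i} \tag{14}$$
*in distribution, in the vague topology. Here $\{y_i\}$ is a unit-intensity Poisson process and the $e_i$ are independent exponential variables of mean one.*

*For every fixed $g>0$, both $\liminf_{\delta\to0}n_0$ and $\liminf_{\delta\to0}n_s$ are positive.*

The condition on $\delta$ says that the correlation length is small compared with the size of a grain. In terms of $\nu\to\infty$, Eq. (9) is replaced by
$$n_0\simeq\frac{49J^2}{128\pi\,\nu^2\ln\nu},\qquad \ln n_s\simeq-r_c\left(\frac{32\pi^2\nu^2\ln\nu}{49M}\right)^{1/3}.$$
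Neither fraction vanishes at finite $\nu$, and Eq. (8) excludes a jump of $n_0$.

Equation (11) confirms the scaling found in Ref. [7]. The estimates of that work give a concentration proportional to $g\ln^3(1/g)$ and a tunneling exponent proportional to $g^{-1/3}$. The exact concentration has one logarithm fewer, so the exponent in Eq. (13) is larger by the unbounded factor $\ln^{1/3}(1/g)$.

## 4. Removal of Short-Scale Noise

We put $\mu=-\kappa^2$ and $\psi(x)=\kappa u(\kappa x)$. From now on $K$ denotes the rescaled operator:
$$Ku+u^3=0,\qquad K=-\nabla^2+1+U,\qquad U(x)=\kappa^{-2}V(x/\kappa). \tag{15}$$
Equations (5) and (6) hold for $u$. Up to a constant, $U$ is white noise of amplitude $\varepsilon=\kappa^{-1/2}$, mollified at the scale $\sigma=\kappa\delta$. We work along an arbitrary sequence with $\varepsilon\to0$ and $\sigma\to0$, and return to $g$ in Sec. 8.

Three auxiliary scales will be used,
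$$R=\varepsilon^{-3/2},\qquad \tau=\varepsilon^{5/2},\qquad L\in R\,\mathbb N\quad\text{with}\quad\ln L\simeq\ln^2\varepsilon. \tag{16}$$
To each *site* $j\in R\mathbb Z^3$ we attach the cubes $\Lambda_j=j+(-R,R)^3$ and $\Lambda_j^*=j+(-10R,10R)^3$, and we write $\lambda_j=\lambda(\Lambda_j)$. Choose functions $\chi_j$ supported in $\Lambda_j$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le CR^{-2}$. The standard localization formula gives
$$\langle w,Kw\rangle\ge\sum_j(\lambda_j-C\varepsilon^3)\int\chi_j^2w^2. \tag{17}$$
No estimate below depends on the position of this lattice relative to the origin.

The singular part of the noise can be absorbed into a positive factor of the wave function, as in Ref. [17]. We measure what is left by
$$D_j=\varepsilon+\inf\left\{\|U-h^{-1}\nabla^2h\|_{L^2(\Lambda_j^*)}:\ h\in C^2(\overline{\Lambda_j^*}),\ |h-1|\le\omega\right\}. \tag{18}$$
This variable depends only on the noise within distance $\sigma$ of $\Lambda_j^*$. We claim that, if $\omega\to0$ slowly enough, then
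$$\mathbb P(D_j>C\varepsilon+t)\le e^{-t^2/2\varepsilon^2}\qquad(t\ge0). \tag{19}$$

The limit $W$ of Eq. (4) is continuous, nonnegative, statistically uniform, and nontrivial. Hence there are $0<t_1<t_2$ for which $\int_{t_1}^{t_2}W(t,0)\,dt>0$ on an event of probability $2p_0>0$. Put $H(x)=\int_{t_1}^{t_2}W_\delta(t,x)\,dt$ and $h(x)=H(x/\kappa)/H(0)$. Then
$$U-\frac{\nabla^2h}{h}=\varepsilon^4\,\frac{W_\delta(t_1,x/\kappa)-W_\delta(t_2,x/\kappa)}{H(x/\kappa)}.$$
We have $R/\kappa\to0$ and $\varepsilon^4R^{3/2}=o(\varepsilon)$. On the event above, it follows that $\sup_{\Lambda_0^*}|h-1|\to0$ and that the last expression has $L^2(\Lambda_0^*)$ norm $o(\varepsilon)$, both in probability. Thus $\mathbb P(D_j\le2\varepsilon)\ge p_0$ for a suitable $\omega\to0$.

Shifting the unit white noise by a function $f$ changes $D_j$ by at most $\varepsilon\|f\|_2$. The Gaussian isoperimetric inequality [18] therefore gives $\mathbb P(D_j\le2\varepsilon+\varepsilon r)\ge\Phi(\Phi^{-1}(p_0)+r)$, where $\Phi$ is the normal distribution function. This proves Eq. (19).

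In particular, if $D$ is the maximum of $D_j$ over at most $CL^3$ sites, then for fixed $a>0$ and $n\ge0$,
$$\mathbb E[(1+D)^n;\,D^2>a]\le\exp\left(-\frac{a-o(1)}{2\varepsilon^2}\right). \tag{20}$$

On $\Lambda_j^*$ we can now write $U=h^{-1}\nabla^2h+f$, with $|h-1|\le\omega$ and $\|f\|_2\le D_j$. We extend $f$ by zero. For $w=hv\in H_0^1(\Lambda_j^*)$,
$$\langle w,Kw\rangle=\int h^2\left[|\nabla v|^2+(1+f)v^2\right]. \tag{21}$$
The sharp Gagliardo–Nirenberg inequality reads
$$\|v\|_4^4\le\frac4M\left(\frac T3\right)^{3/2},\qquad T=\|\nabla v\|_2^2,\quad\|v\|_2=1. \tag{22}$$
Nonnegative sequences with $T\to3$ that saturate it converge in $H^1$, after translations, to $Q/\sqrt M$ [16]. Using $\int|f|v^2\le D_j\|v\|_4^2$ and minimizing over $T$, we obtain
$$\lambda(\Lambda_j^*)\ge1-(1+C\omega)\left(\frac{D_j^2}{4M}\right)^2. \tag{23}$$

We also need the case of near equality. Take a sequence of realizations with $\limsup D_j^2\le4M$, and normalized $v\ge0$ for which the form (21) is nonpositive. Then $T$ is bounded, and
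$$o(1)\ge T+1+\int fv^2\ge T+1-4(T/3)^{3/4}-o(1).$$
The function $T+1-4(T/3)^{3/4}$ is nonnegative and vanishes only at $T=3$. Hence $T\to3$, and both Eq. (22) and the Schwarz inequality are saturated. After a common translation,
$$v\to Q/\sqrt M\ \text{ in }H^1,\qquad f\to-Q^2\ \text{ in }L^2. \tag{24}$$

## 5. Statistics of Deep Wells

Let $\Lambda$ be a cube with side between $2R$ and $L$, and put $F(z)=\mathbb P(\lambda(\Lambda)<-z)$. For every fixed $z>-1$,
$$-\varepsilon^2\ln F(z)\to2M\sqrt{1+z}. \tag{25}$$
This is the known optimal-fluctuation law [5,11]. We derive it in the form needed here.

The upper bound on $F$ follows from Eqs. (17), (23), and (20). For the lower bound, we may assume $\Lambda\supset\Lambda_0$. Take $E>1+z$ and $f_0(x)=-EQ^2(\sqrt E\,x)$, for which $\|f_0\|_2^2=4M\sqrt E$. Shift the unit noise by $f_0/\varepsilon$. This adds $f_0*\varrho_\sigma$ to $U$, and $f_0*\varrho_\sigma\to f_0$ in $L^2$. Before the shift, $D_0\to0$ in probability. Equation (21), with a cut-off $Q(\sqrt E\,x)$ as $v$, shows that after the shift $\lambda(\Lambda)<-z$ with probability tending to one. The Cameron–Martin formula gives $F(z)\ge\exp[-(2M\sqrt E+o(1))/\varepsilon^2]$, and we let $E\downarrow1+z$.

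The occupied levels lie within $O(\varepsilon^2)$ of the chemical potential, so Eq. (25) has to be refined. The variable $-\lambda(\Lambda)$ is a convex function of the noise. Ehrhard's inequality [19] then states that $G(z)=\varepsilon\Phi^{-1}(1-F(z))$ is concave. By Eq. (25), $G(z)\to2\sqrt M(1+z)^{1/4}$. When concave functions converge to a smooth limit, their one-sided derivatives converge locally uniformly. Since $\Phi'(x)/(1-\Phi(x))\simeq x$ at large $x$,
$$-\varepsilon^2(\ln F)'(z)\simeq G(z)G'(z)\to\frac M{\sqrt{1+z}}, \tag{26}$$
uniformly for $-\frac12\le z\le1$.

Now tile space by *cells* $\Gamma$ of side $L$, and let $\Gamma^\circ$ be the concentric cube of side $L-2$. Define
$$\Delta=\lambda_-(\Gamma^\circ),\qquad p=\mathbb P(\Delta>0),\qquad N=p/L^3. \tag{27}$$
The depths $\Delta$ of different cells are independent. A cell with $\Delta>0$ is called *occupied*. By Eq. (25), $\ln N\simeq\ln p\simeq-2M/\varepsilon^2$.

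By Eq. (26), for an occupied cell $M\Delta/\varepsilon^2$ converges in law to an exponential variable of mean one. Also, $F(z)\le p\,e^{-Mz/2\varepsilon^2}$ for $0\le z\le1$. The event $\Delta>1$ forces $D^2>5M$, so its contribution to moments is controlled by Eq. (20). Consequently,
$$\mathbb E\Delta\simeq\frac{p\,\varepsilon^2}M,\qquad \mathbb E\sqrt\Delta\simeq\frac{p\,\varepsilon}2\sqrt{\frac\pi M}. \tag{28}$$

A site $j$ is called a *well* if $\lambda_j<\tau$. Let $q$ be the probability of this. Set $Z_j=(1+D_j)^8$ for wells and $Z_j=0$ for other sites. Since $\tau=o(\varepsilon^2)$, Eq. (26) gives $q\simeq\mathbb P(\lambda_j<0)$. The cube $\Gamma^\circ$ contains $c(L/R)^3$ mutually independent cubes $\Lambda_j$, and $L^3q\to0$. This gives the first of the bounds
$$q\le Cp\,(R/L)^3,\qquad \mathbb EZ_j\le Cq. \tag{29}$$
The second follows from Eq. (20) with $a=5M$.

## 6. Structure of Granular Condensate

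**Decay away from the wells.** We use Agmon's method [20]. Put $k_0=\sqrt\tau/2$. Let $k(x)$ satisfy $k_0\le k\le1$, with $k^2\le\lambda_j-\tau/2$ on $\Lambda_j$ whenever $j$ is not a well. Let $\theta>0$ decay exponentially and obey $|\nabla\theta|\le k\theta$. Such a weight is allowed in Eq. (5), because $u$ grows at most polynomially. Equations (5) and (17) give
$$\int\theta^2u^4+\sum_j\int\chi_j^2(\lambda_j-C\varepsilon^3-k^2)\,\theta^2u^2\le0.$$
For sites that are not wells, the bracket is at least $\tau/4$. For wells it is at least $-C(1+D_j)^4$, and $\int_{\Lambda_j}u^2\le CR^3(1+D_j)^4$, by Eqs. (6) and (23). Since $R^3/\tau=\varepsilon^{-7}$,
$$\int\theta^2(u^2+u^4)\le C\varepsilon^{-7}\sum_jZ_j\sup_{\Lambda_j}\theta^2. \tag{30}$$

The choice $k=k_0$, $\theta(y)=e^{-k_0|y-x|}$ is always allowed. It bounds $\int_{B(x,1)}(u^2+u^4)$, and a square root bounds $\int_{B(x,1)}u$. Integrating over $x$, we get for any measurable set $S$
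$$\int_S(u+u^2+u^4)\le C\varepsilon^{-12}\sum_jZ_j\,e^{-k_0\operatorname{dist}(S,\Lambda_j)/2}. \tag{31}$$
Note that $k_0R=\varepsilon^{-1/4}/2$.

**A single grain.** Let $u_*$ be the Dirichlet minimizer of $\mathcal E$ in $\Lambda_i^*$, and put $\Delta_*=\lambda_-(\Lambda_i^*)$. If $\Delta_*=0$, then $u_*=0$. Along any sequence of realizations with $\Delta_*>0$ and $\limsup D_i^2\le4M$,
$$\int u_*^s\simeq\left(\frac{\sqrt{\Delta_*}}2\right)^s\int Q^s\qquad(s=1,2). \tag{32}$$

To see this, let $w_*$ be the normalized linear ground state in $\Lambda_i^*$, and put $I=\int u_*^2$. The form of $K$ is negative on both $w_*$ and $u_*$. By Eq. (24), the numbers $\beta=\int w_*^4$ and $\beta_*=I^{-2}\int u_*^4$ both tend to $4/M$. The equation for $u_*$ and its minimality give
$$\beta_*I^2=-\langle u_*,Ku_*\rangle\le\Delta_*I,\qquad -\tfrac12\beta_*I^2=\mathcal E(u_*)\le\min_t\mathcal E(tw_*)=-\frac{\Delta_*^2}{2\beta}.$$
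Hence $I\simeq M\Delta_*/4$, which is the case $s=2$.

The function $v=u_*/(h\sqrt I)$ solves $-\nabla\cdot(h^2\nabla v)+h^2(1+f+u_*^2)v=0$. Testing this with $\min(v/t,1)$ and letting $t\downarrow0$ gives $\int h^2v\le-\int h^2fv$. By Eq. (24), the right side tends to $\int Q^3/\sqrt M=J/\sqrt M$. Fatou's lemma gives the matching lower bound on $\int v$. This proves the case $s=1$.

**A whole cell.** We next show that
$$\mathbb E\left|\int_\Gamma u^s-\left(\frac{\sqrt\Delta}2\right)^s\int Q^s\right|=o(p\,\varepsilon^s)\qquad(s=1,2). \tag{33}$$
Call a nonnegative variable *negligible* if its mean is $O(p\varepsilon^n)$ for every $n$. Call a site *inner* if it lies in $\Gamma$ at distance at least $11R$ from $\partial\Gamma$. The sum over all other sites of the lattice,
$$X=\sum_{j\ \text{not inner}}Z_j\,e^{-k_0\operatorname{dist}(\Gamma,\Lambda_j)/2},$$
is negligible, because Eq. (29) gives $\mathbb EX\le C(L/R)^2q\le CpR/L$.

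Fix $0<\alpha<M$. Let $\Omega$ be the event that

- (a) there is an inner well;
- (b) $D_j^2\le4M+\alpha$ at all inner sites;
- (c) any two inner wells satisfy $|i-j|_\infty\le2R$;
- (d) every well whose cube $\Lambda_j$ meets $\Gamma$ is inner.

By Eqs. (31), (17), and (23), both $\int_\Gamma u^s$ and $\Delta^{s/2}$ are at most $C\varepsilon^{-12}(X+\Sigma)$, where $\Sigma$ is the sum of $Z_j$ over inner sites. Outside $\Omega$, this sum is negligible. Indeed, it vanishes if (a) fails. If (b) fails, Eq. (20) bounds its mean by $p\,e^{-c/\varepsilon^2}$. If (b) holds and (c) fails, there are two independent wells, and the mean is at most $CL^9q^2$. If (b) and (c) hold and (d) fails, then $\Sigma\le C\le CX$.

It remains to treat $\Omega$, whose probability is at most $Cp$ by Eq. (29). Choose an inner well $i$ and put
$$Y=\mathbf 1_\Omega\int_{\Gamma\cap\{|x-i|_\infty>9R\}}(u+u^2+u^4).$$
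By Eq. (31), $Y\le C\varepsilon^{-12}(X+\mathbf 1_\Omega e^{-k_0R})$, so $Y$ is negligible. By Hölder's inequality on $\Omega$, so are $Y^{1/2}$ and $Y^{1/4}$.

For $w\in H_0^1(\Lambda_i^*)$, Eq. (5) gives
$$\mathcal E(w)=\int u^2|\nabla(w/u)|^2+\frac12\int_{\Lambda_i^*}(w^2-u^2)^2-\frac12\int_{\Lambda_i^*}u^4.$$
Compare $w=u_*$ with $w=\chi u$, where the cutoff $\chi$ equals one for $|x-i|_\infty\le9R$. This yields $\int_{\Lambda_i^*}(u^2-u_*^2)^2\le CY$. Since $|u-u_*|^4\le(u^2-u_*^2)^2$, the difference between $\int_\Gamma u^s$ and $\int u_*^s$ is negligible on $\Omega$.

Next, $\Delta_*\le\Delta\le\Delta_*+C\varepsilon^3$. The first inequality is domain monotonicity. For the second, use a quadratic partition of unity to split a trial function on $\Gamma^\circ$ into a part supported in $\Lambda_i^*$ and a part vanishing for $|x-i|_\infty\le5R$. The localization error is $CR^{-2}$. The latter part meets no well cube, so its form is nonnegative by Eq. (17).

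Replacing $\Delta_*$ by $\Delta$ therefore costs $O(p\varepsilon^{3s/2})$ in the mean. Under (b), the relative error in Eq. (32) is uniformly as small as we wish, once $\alpha$ and then $\varepsilon$ are small. In view of Eq. (28), this proves Eq. (33).

Equations (28) and (33) now give
$$\mathbb Eu^2\simeq\frac{N\varepsilon^2}4,\qquad \mathbb Eu\simeq\frac{NJ\varepsilon}4\sqrt{\frac\pi M},\qquad n_0\simeq\frac{\pi J^2}{4M}N. \tag{34}$$

Introduce the grain spacing $b=N^{-1/3}$, for which $L=o(b)$. The centers of occupied cells, divided by $b$, converge to a unit Poisson process, with independent exponential marks $M\Delta/\varepsilon^2$. A region of diameter $O(b)$ contains $O(1/p)$ cells. By Eq. (33), replacing $4\varepsilon^{-2}\int_\Gamma u^2$ by the mark in all of them produces a total error of mean $o(1)$. This is the convergence (14), with the concentration $\kappa^3N$.

## 7. Superfluidity of Granular Condensate

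Let $\sigma_s$ be the limit in Eq. (7) with $u$ in place of $\psi$, so that $n_s=\sigma_s/\mathbb Eu^2$. We prove that
$$\ln\sigma_s\simeq-r_cb. \tag{35}$$

Two facts about the Poisson graph with connection distance $r_1$ are needed [21].

- If $r_1<r_c$, the diameter of the cluster of a point has an exponential tail.
- If $r_1>r_c$, the following has probability tending to one as $A\to\infty$. The graph restricted to a cube of side $2A$ has a component coming within $r_1$ of all six faces, and no other component has diameter at least $A/2$.

By the Poisson convergence, the corresponding bounds hold for occupied cells in any region of diameter $O(b)$. We apply them to the overlapping *blocks* $B_z=Ab\,(z+[-1,1]^3)$, $z\in\mathbb Z^3$. The concentric enlargements are denoted by $2B_z$ and $3B_z$. The number $A$ is fixed and large before $\varepsilon\to0$.

**Shallow fluctuations.** Shallow fluctuations are far more numerous than grains, and we have to show that they do not change the tunneling exponent. Fix small $\alpha,t>0$, and call the closed cube $\overline\Lambda_j$ *rough* if $D_j>t$. Outside an event of probability $\exp(-cb/\sqrt\varepsilon)$, every curve of length $l\ge\alpha b$ starting in $B(0,b^2)$ satisfies
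$$\#\{\text{rough cubes met by the curve}\}\le\alpha l/R. \tag{36}$$

Indeed, the cubes met by the curve belong to a connected family of $n=\lceil Cl/R\rceil$ cubes. There are at most $b^6C^n$ choices of this family and of its rough subfamily. If Eq. (36) fails, the subfamily contains $cn$ cubes with independent $D_j$. By Eq. (19), each is rough with probability at most $e^{-t^2/3\varepsilon^2}$. Summing over $n\ge\alpha b/R$ proves the claim, since $R\varepsilon^2=\sqrt\varepsilon$.

**Upper bound.** Take $r=r_1b$ with $r_1<r_c$, and $\alpha<\min(r_1/4,1/5)$. Put $k=k_0$ on rough cubes and $k=1-\alpha$ elsewhere. For small $t$, this choice is allowed in Eq. (30), by Eq. (23). Let $d(y)$ be the infimum of $\int k\,|dx|$ over curves from $0$ to $y$.

Follow such a curve. Whenever it reaches a rough cube not used before, replace its part up to the last visit to that cube by a segment, which is shorter than $4R$. The new curve has length $l\ge|y|$. If $|y|\ge\alpha b$, Eq. (36) shows that the inserted segments have total length at most $4\alpha l$. The rest is a part of the old curve lying outside the rough cubes. Hence $d(y)\ge(1-5\alpha)|y|$.

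Let $\mathcal W$ be the union of the cubes $\Lambda_j$ of all wells. Equation (30) with $\theta=e^{-d}$, together with the bounded moments of $D_j$, gives
$$\left\|\mathbf 1\{\operatorname{dist}(0,\mathcal W)\ge r/2-1\}\int_{B(0,1)}u^2\right\|_{L^2(\mathbb P)}\le b^Ce^{-(1-5\alpha)r}. \tag{37}$$
The exceptional event of Eq. (36) contributes only $C\exp(-cb/\sqrt\varepsilon)$, by Eqs. (6) and (23) and Hölder's inequality.

Consider the set $\mathcal O=\{x:\operatorname{dist}(x,\mathcal W)<r/2+1\}$. A given cell is unoccupied but contains a well with probability $o(p)$. For wells that are not inner, this follows from Eq. (29). For inner wells, it follows from Eq. (26), since then $0\le\lambda(\Gamma^\circ)<\tau$. So, with probability $1-o(1)$, all wells in $3B_z$ lie in occupied cells.

In that case, a path in $\mathcal O$ from $B_z$ to $\partial(2B_z)$ produces a chain of occupied centers with steps at most $r+O(L)$ and diameter at least $Ab/2$. As $r_1<r_c$, such a path exists with probability at most $CA^3e^{-cA}+o(1)$. These events have a fixed range of dependence in $z$. For large $A$, counting lattice paths of such blocks shows that the diameters of the components of $\mathcal O$ have exponential tails on the scale $b$. Thus the largest diameter $\mathcal D$ of a component meeting a given unit ball satisfies $\mathbb E\mathcal D^4\le Cb^4$.

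On each component $\mathcal C$ of $\mathcal O$ lying inside the box, take the trial phase
$$\phi(x)=x_1+(x_{\mathcal C}-x_1)\min\{1,\ r/2+1-\operatorname{dist}(x,\mathcal W)\},$$
where $x_{\mathcal C}$ is the first coordinate of some point of $\mathcal C$. Elsewhere put $\phi=x_1$. On these components, $|\nabla\phi|\le1+\operatorname{diam}\mathcal C$, and $\nabla\phi=0$ within distance $r/2$ of $\mathcal W$. Components touching the boundary do not contribute in the infinite-volume limit, by dominated convergence. The Schwarz inequality and Eq. (37) give
$$\sigma_s\le b^Ce^{-(1-5\alpha)r_1b}\qquad(r_1<r_c). \tag{38}$$

**Lower bound.** For $x\in\Lambda_j$, $|y-x|\le1$, and small $\varepsilon$, we have
$$u(y)\ge c\,u(x)\ \text{ if }D_j^2\le5M,\qquad u(y)\ge e^{-1-\alpha}u(x)\ \text{ if }D_j\le t, \tag{39}$$
where $c$ is an absolute constant and $t=t(\alpha)$ is small enough.

To prove this, note that $v=u/h$ solves $-\nabla\cdot(h^2\nabla v)+h^2(1+f+u^2)v=0$. For uniformly elliptic operators in three dimensions with a potential bounded in $L^2_{\rm loc}$, nonnegative subsolutions are locally bounded by their $L^2$ norms, and positive solutions obey Harnack and Hölder estimates [22]. The first property and Eq. (6) give $u\le C$ on $B(x,R)$. Harnack's inequality then gives the first part of Eq. (39).

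If the second part failed, there would be counterexamples with $\varepsilon\to0$ and $D_j\to0$, which we center at $x=0$. A subsequence of $v$ converges locally uniformly to a bounded nonnegative solution of $\nabla^2v=v+v^3$ on $\mathbb R^3$. This solution is zero by the maximum principle. A subsequence of $v/v(0)$ then converges to a positive solution of $\nabla^2v=v$ on $\mathbb R^3$. Every such solution is a positive mixture of the functions $e^{e\cdot x}$ with $|e|=1$ [23]. It obeys $v(y)\ge e^{-1}v(0)$, which is a contradiction.

Now take $r=r_1b$ with $r_1>r_c$. Join occupied centers whose distance is at most $r$. Call the block $B_z$ *good* if

- its graph has a component coming within $r$ of all faces, and no other component of diameter at least $Ab/2$;
- every occupied cell centered in $B_z$ has $\Delta\ge\varepsilon^3$;
- $D_j^2\le5M$ at all sites of $2B_z$;
- every segment of length $2r$ starting in $2B_z$ satisfies Eq. (36).

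The first condition has probability close to one for large $A$. The other three have probability $1-o(1)$, by Eqs. (26), (19), and (36), respectively. For the third, we use that $2B_z$ contains $\exp[(2M+o(1))/\varepsilon^2]$ sites.

By Eq. (5), $K+u^2\ge0$. So each occupied cell of a good block contains a point where $u^2\ge\Delta\ge\varepsilon^3$. Join these points by segments along the edges of the graph. Any point within distance one of a segment is reached from the nearer end in at most $r/2+L+2$ steps of length at most one. At most $10\alpha r$ of the steps start in rough cubes. By Eq. (39), in the unit neighborhood of these segments,
$$u^2\ge u_0^2\equiv e^{-(1+C_1\alpha)r}, \tag{40}$$
with $C_1$ independent of $\alpha$.

The large components of two adjacent good blocks intersect, because each contains a path of diameter at least $Ab-2r\ge Ab/2$ in the overlap. Choose one of the marked points $y_z$ in each large component. For adjacent good blocks, $y_z$ and $y_{z'}$ are joined by segments of total length at most $Cb^4$. Extend a trial phase $\phi$ by $x_1$ outside the box, and let $\bar\phi$ be its average over unit balls. Equation (40) and the Schwarz inequality give
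$$|\bar\phi(y_z)-\bar\phi(y_{z'})|^2\le Cb^8u_0^{-2}\int_{2B_z\cup2B_{z'}}u^2|\nabla\phi|^2. \tag{41}$$

Goodness has a fixed range of dependence and probability as close to one as we wish. Hence the good blocks dominate independent site percolation with density close to one [24]. For the latter, an $n\times n$ square has at least $cn$ disjoint left-to-right crossings, with probability tending to one [25]. Cover the box by an array of $n^3$ blocks that extends a fixed number of layers beyond it. Slicing the array into planes gives at least $cn^2$ disjoint good crossings in the direction $x_1$.

Along each crossing, $\bar\phi$ changes by at least $cnb$. The numbers of steps $l_i$ of the crossings satisfy $\sum l_i\le n^3$, so $\sum1/l_i\ge cn$. Therefore the left sides of Eq. (41) sum to at least $cb^2n^3$. The regions on the right have bounded overlap, and their part outside the box gives only a surface term in the mean. Dividing by the volume, we get
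$$\sigma_s\ge c\,b^{-9}e^{-(1+C_1\alpha)r_1b}\qquad(r_1>r_c). \tag{42}$$
Letting $\varepsilon\to0$, and then $\alpha\to0$ and $r_1\to r_c$, in Eqs. (38) and (42) proves Eq. (35).

## 8. Return to Physical Variables

By Eq. (34), $g=\kappa^2\,\mathbb Eu^2\simeq\kappa N/4$. Since $\ln N\simeq-2M\kappa$,
$$\kappa\simeq\frac{\ln(1/g)}{2M},\qquad N\simeq\frac{8Mg}{\ln(1/g)},\qquad \kappa^3N\simeq n_w. \tag{43}$$
Also $\ln\mathbb Eu^2=O(\ln b)$, so that $\ln n_s\simeq-r_cN^{-1/3}$. Together with Sec. 6, these relations give Eqs. (11) to (14).

They were derived for $\kappa\to\infty$ and $\kappa\delta\to0$, and we must check that the hypothesis of the Theorem implies this. Apply Eq. (43) to the trial values $\kappa_\pm=(1\pm\frac12)\ln(1/g)/2M$, which satisfy both conditions. The corresponding densities are $g^{3/2+o(1)}$ and $g^{1/2+o(1)}$. By monotonicity, the actual $\mu$ lies between $-\kappa_+^2$ and $-\kappa_-^2$, as required.

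Finally, Eqs. (12) and (13) hold along every admissible sequence. Hence there are $g_1,c>0$ such that they hold within a factor of two whenever $g\le g_1$ and $\delta\ln(1/g)\le c$. This proves the last statement of the Theorem for $g\le g_1$. It extends to all $g$ because $gn_0$ and $gn_s$ increase with $g$. The proof is complete.

The order of limits restricts the scope of the result. We have sent $\gamma\to0$ at fixed $g$ before taking the infinite volume, so the mean number of atoms in a grain, $M^2\ell/[8\pi a_s\ln^2(1/g)]$, is unbounded. At a fixed $\gamma>0$, quantum phase fluctuations are expected to destroy the coherence between grains once the links become weak enough [7]. We have not located that transition. What we have shown is that the Gross–Pitaevskii ground state has no critical value of $\zeta/\sqrt\gamma$ at which $n_0$ or $n_s$ vanishes, and that at large $\zeta/\sqrt\gamma$ it is the granular condensate described by Eqs. (11) to (14).

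## References

[1] K. Huang and H.-F. Meng, Phys. Rev. Lett. **69**, 644 (1992).

[2] V.I. Yukalov, E.P. Yukalova, and V.S. Bagnato, *Bose systems in spatially random or time-varying potentials*, arXiv:0904.0749.

[3] V.I. Yukalov and R. Graham, arXiv:cond-mat/0611357; V.I. Yukalov, E.P. Yukalova, K.V. Krutitsky, and R. Graham, arXiv:0705.3768.

[4] P. Navez, A. Pelster, and R. Graham, Appl. Phys. B **86**, 395 (2007); T. Khellil and A. Pelster, arXiv:1512.04870.

[5] B.I. Halperin and M. Lax, Phys. Rev. **148**, 722 (1966); J. Zittartz and J.S. Langer, Phys. Rev. **148**, 741 (1966).

[6] P. Lugan et al., Phys. Rev. Lett. **98**, 170403 (2007).

[7] G.M. Falco, T. Nattermann, and V.L. Pokrovsky, Phys. Rev. B **80**, 104515 (2009), arXiv:0811.1269.

[8] R. Seiringer, J. Yngvason, and V.A. Zagrebnov, arXiv:1207.7054; M. Könenberg, T. Moser, R. Seiringer, and J. Yngvason, arXiv:1407.3568.

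[9] F. Klopp and B. Metzger, arXiv:0910.2896; C. Boccato, J. Kerner, M. Pechmann, and W. Spitzer, arXiv:2606.30277.

[10] M. Hairer and C. Labbé, J. Eur. Math. Soc. **20**, 1005 (2018), arXiv:1504.07162.

[11] Y.-S. Hsu and C. Labbé, Stoch. Partial Differ. Equ. Anal. Comput. **11**, 1089 (2023).

[12] V. Ambegaokar, B.I. Halperin, and J.S. Langer, Phys. Rev. B **4**, 2612 (1971); B.I. Shklovskii and A.L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).

[13] A. Faggionato, H. Schulz-Baldes, and D. Spehner, arXiv:math-ph/0407058; A. Faggionato, arXiv:2301.06318.

[14] E.H. Lieb and R. Seiringer, Phys. Rev. Lett. **88**, 170409 (2002).

[15] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[16] M.I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); P.-L. Lions, Ann. Inst. H. Poincaré C **1**, 109 and 223 (1984); M.K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

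[17] M. Hairer and C. Labbé, Electron. Commun. Probab. **20**, no. 43 (2015); T. Matsuda and W. van Zuijlen, arXiv:2211.01199.

[18] C. Borell, Invent. Math. **30**, 207 (1975).

[19] A. Ehrhard, Math. Scand. **53**, 281 (1983).

[20] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[21] M. Penrose, *Random Geometric Graphs* (Oxford University Press, 2003), Ch. 10; M.D. Penrose and A. Pisztora, Adv. Appl. Probab. **28**, 29 (1996).

[22] G. Stampacchia, Ann. Inst. Fourier **15**, 189 (1965).

[23] L.A. Caffarelli and W. Littman, in *Studies in Partial Differential Equations*, MAA Stud. Math. **23**, 249 (1982).

[24] T.M. Liggett, R.H. Schonmann, and A.M. Stacey, Ann. Probab. **25**, 71 (1997).

[25] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Theorem 11.1.
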